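\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\BB}{\mathrm{B}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Two valuations at a Deligne--Mostow cusp}
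\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hulek and Maeda stated a numerical criterion (T) for the Kirwan blow-up of a
Deligne--Mostow variety to be its toroidal compactification. We compare the two
spaces through their valuations at each cusp. The toroidal boundary measures
vanishing in the positions of the colliding points, and the Kirwan divisor
measures vanishing in their symmetric functions. This gives a short proof that
the period map lifts in neither direction when (T) fails. It also shows that
(T) is not sufficient, and it yields the exact criterion, which differs from
(T) for twenty pairs. The proof needs no computer calculation and no extension
theorem for period maps. It reproves the theorem of Gallardo, Kerr and
Schaffler instead of assuming it.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on period maps}
A moduli space with an injective period map can be compactified either
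geometrically or through its period domain. This raises a basic question.

\begin{prob}\label{prob}
When does the period map identify a given geometric compactification with a
given Hodge-theoretic one?
\end{prob}

For elliptic curves both constructions add one point to the $j$-line. In higher
dimension even the existence of a morphism depends on the choices made, as the
Torelli map shows \cite{AB12}. We study Problem~\ref{prob} for weighted points
on $\PP^1$, in the setting of Hulek and Maeda \cite{HM25b}.

Let $n\geq5$, and let $w=(w_1,\dots,w_n)$ be rational weights with $0<w_i<1$
and $\sum w_i=2$. Let $S\subset\N_n=\{1,\dots,n\}$ be a nonempty set on which
$w$ is constant, and let $\Sigma_S$ be its symmetric group. Mostow's condition
$\Sigma$INT asks that, for $i\neq j$ with $w_i+w_j<1$,
\[
(1-w_i-w_j)^{-1}\in
\begin{cases}\frac12\Z&\text{if } i,j\in S,\\ \Z&\text{otherwise.}\end{cases}
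\]
Hypergeometric integrals define a multivalued period map $\Phi$ from
$M_w=M_{0,n}$ to the ball $\B^{n-3}$. Under $\Sigma$INT it induces an open
embedding
\[
M_w/\Sigma_S\hookrightarrow X_{w,S}=\B^{n-3}/\Gamma_{w,S}
\]
for a lattice $\Gamma_{w,S}$. If this lattice is arithmetic and not cocompact,
$(w,S)$ is called a \emph{Deligne--Mostow pair}.

The ball quotient has a Baily--Borel compactification $X^{\BB}_{w,S}$ and a
unique toroidal compactification $X^{\T}_{w,S}$. On the geometric side, put
\[
P_S=(\PP^1)^n/\Sigma_S=\PP^{|S|}\times(\PP^1)^{n-|S|},
\]
and form the GIT quotients
\[
M_w^{\G}=(\PP^1)^n\git_w\SL_2,\qquad
M^{\G}_{w,S}=P_S\git_w\SL_2=M_w^{\G}/\Sigma_S.
\]
As in \cite[Section~2]{HM25b}, $M^{\K}_{w,S}$ denotes the Kirwan blow-up for
the action of $\SL_2$ on $P_S$.

\subsection{Main results}
The following classical theorem is all that we use about periods.

\begin{thm}[{\cite{DM86,Mos86}; for (2) see also \cite[\S\S1.3, 1.4]{Loo07}}]
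\label{thm:DM}
Let $(w,S)$ be a Deligne--Mostow pair.
\begin{enumerate}
\item The period map extends to an isomorphism
$\phi\colon M^{\G}_{w,S}\to X^{\BB}_{w,S}$, under which the strictly
semistable points correspond to the cusps.
\item The branches of $\Phi$ are locally biholomorphic on $M_w$. Near a stable
point of $M_w^{\G}$ at which only the $i$-th and $j$-th points collide, $\Phi$
is given in suitable coordinates on source and target by
\[
(u_1,u_2,\dots,u_{n-3})\longmapsto(u_1^{1-w_i-w_j},u_2,\dots,u_{n-3}).
\]
\end{enumerate}
\end{thm}

Call $I\subset\N_n$ \emph{balanced} if $\sum_{i\in I}w_i=1$, and consider two
conditions.
\begin{itemize}
\item[$(\T)$] No balanced set $I$ has $|I\cap S|\geq3$.
\item[$(\T')$] No balanced set $I$ has both $|I\cap S|\geq2$ and $|I|\geq3$.
\end{itemize}
The main theorem of Hulek and Maeda \cite[Theorem~1.4]{HM25b} makes two
assertions. If $(\T)$ fails, then neither $\phi$ nor $\phi^{-1}$ lifts to a
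morphism between $M^{\K}_{w,S}$ and $X^{\T}_{w,S}$. If $(\T)$ holds, then
$\phi$ lifts to an isomorphism. \emph{The second assertion is false as stated.}
In Example~\ref{ex:counter}, $(\T)$ holds and the two spaces are not even
abstractly isomorphic. We prove the theorem in the following corrected form.

\begin{thm}\label{thm:main}
For every Deligne--Mostow pair $(w,S)$ the following are equivalent.
\begin{enumerate}
\item $\phi$ lifts to an isomorphism $M^{\K}_{w,S}\to X^{\T}_{w,S}$.
\item $\phi$ lifts to a morphism $M^{\K}_{w,S}\to X^{\T}_{w,S}$.
\item $\phi^{-1}$ lifts to a morphism $X^{\T}_{w,S}\to M^{\K}_{w,S}$.
\item Condition $(\T')$ holds.
\end{enumerate}
\end{thm}

Since $(\T')$ implies $(\T)$, this contains the first assertion in full. It
proves the second for all pairs except the twenty in Table~\ref{tab:twenty},
and disproves it for each of those.

The reason for the criterion is a count of degrees. At a cusp the points form
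two clusters, indexed by complementary balanced sets. The toroidal boundary
gives order one to the position of each point within its cluster. The Kirwan
divisor gives order one to each coordinate on $P_S$, and these coordinates
include symmetric functions of the positions. The two orders are proportional
exactly when, within each cluster, the coordinates transverse to the
$\SL_2$-orbit all have the same degree. That is condition $(\T')$.

We now compare this with earlier work. Gallardo, Kerr and Schaffler
\cite[Theorem~1.1]{GKS21} identified the toroidal compactification with a
finite quotient of a Hassett space, by reduction to the cases of $8$ and $12$
points. Together with \cite{KM11}, this gives Theorem~\ref{thm:main} for
$|S|=1$. The negative answers for $8$ and $12$ unordered points are in
\cite{HM25a} and \cite{HKM24}, which follow the treatment of cubic surfaces in
\cite{CMGHL}. The argument of \cite{HM25b} studies how the discriminant meets
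the boundary. It uses \cite{GKS21}, computer calculations of blown-up
discriminants, and the Borel and toroidal extension theorems. Our proof uses
none of these and does not refer to the list of weights.

Several ideas below are borrowed. Luna slices are the basic tool of
\cite{CMGHL,HM25a,HKM24,HM25b}, and the contrast between an ordinary and a
weighted blow-up is the motivating example of \cite[Section~2]{CMGHL}. Kiem
and Moon \cite{KM11}, answering a conjecture of Hassett, showed that the
unordered Hassett space is a weighted blow-up of the GIT quotient. The
desingularization of $M_w^{\G}$ was studied in \cite{KLW87}.
Proposition~\ref{prop:val}(1) is a valuative form of the theorem of
\cite{GKS21}; related descriptions of the cusps appear in \cite[\S1.4]{Loo07}
and \cite[Remark~8.4]{YZ24}. We prove it by taking one residue. This is an
elementary version of the principle, going back to \cite{Mum77}, that the
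toroidal boundary is singled out by having log discrepancy zero.

The same principle gives an application. The failure of log canonicity was
known for $8$ and $12$ unordered points \cite{HM25a,HKM24}, and was expected in
\cite[Remark~1.10]{HM25b} whenever $(\T)$ fails. The divisor
$\Delta^{\K}_{w,S}$ is defined in Section~\ref{sec:bir}.

\begin{cor}\label{cor:lc}
The pair $(M^{\K}_{w,S},\Delta^{\K}_{w,S})$ is log canonical if and only if
$(\T')$ holds.
\end{cor}

\subsection{Organisation of the paper}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main},
followed by the counterexample. Corollary~\ref{cor:lc} is proved in
Section~\ref{sec:bir}. Section~\ref{sec:list} lists the pairs that satisfy
$(\T')$ and those for which the two conditions differ. The ground field is
$\C$.

\section{Proof of the main theorem}\label{sec:proof}
Fix $(w,S)$ and abbreviate the three spaces to $M^{\K}$, $X^{\T}$ and
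$X^{\BB}$. We identify $M^{\G}_{w,S}$ with $X^{\BB}$ by $\phi$, and write
$\OO_c$ for the local ring of $X^{\BB}$ at a cusp $c$.

\subsection{The two blow-ups}
Call a morphism $Y\to X^{\BB}$ from a normal projective variety an
\emph{extraction} if it is an isomorphism away from the cusps, the fibre over
each cusp $c$ is supported on one prime divisor $D_c$, and $-\sum D_c$ is
$\Q$-Cartier and relatively ample. We recall the standard constructions of our
two extractions.

\emph{The Kirwan blow-up} (\cite[Lemma~3.11 and \S6]{Kir85}; see also
\cite[\S2.2]{KM11}). Over each cusp $c$ lies one closed orbit
$Z_c\subset P_S^{\mathrm{ss}}$, and its stabilizers are one-dimensional. Let
$\widetilde P$ be the blow-up of $P_S^{\mathrm{ss}}$ along these orbits. All its
semistable points are stable, and $M^{\K}=\widetilde P^{\mathrm{s}}/\SL_2$. The
map $M^{\K}\to X^{\BB}$ is the blow-up of a subscheme supported at the cusps.
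Its fibre $F_c$ over $c$ is the quotient of the stable part of the exceptional
divisor over $Z_c$. Thus $M^{\K}$ is an extraction.

\emph{The toroidal compactification} (\cite{AMRT10}; for balls see
\cite{Loo03}). At a cusp $c$, write the ball as
$\{(\tau,z)\in\C\times\C^{n-4}:\operatorname{Im}\tau>|z|^2\}$. The stabilizer
$\Gamma_c$ acts by maps
\begin{equation}\label{eq:stab}
(\tau,z)\longmapsto(\tau+\ell(z),\,Uz+z_0),
\end{equation}
where $\ell$ is affine linear and $U$ lies in a finite group. We scale so that
the translations of $\tau$ alone in $\Gamma_c$ form the group $\Z$. For
$R\gg0$, the quotient of the horoball
$\Omega=\{\operatorname{Im}\tau>|z|^2+R\}$ by $\Gamma_c$ is a punctured
neighbourhood of $c$. Put $q=e^{2\pi i\tau}$ and
\[
W=\{(q,z):|q|<e^{-2\pi(|z|^2+R)}\}.
\]
The group $\Gamma_c/\Z$ acts properly discontinuously on $W$. The quotient is
a neighbourhood in $X^{\T}$ of the fibre $T_c$ over $c$, which is the image of
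$\{q=0\}$. On a finite cover the boundary consists of abelian varieties with
anti-ample normal bundles, so $X^{\T}$ is an extraction.

We shall use the following elementary observation three times.
\begin{itemize}
\item[$(*)$] If a dominant rational map of normal varieties sends a prime
divisor $D'$ dominantly to a prime divisor $D$, then $\ord_{D'}$ restricts to a
positive multiple of $\ord_D$.
\end{itemize}
Indeed, units at $D$ pull back to units at $D'$, and a uniformizer pulls back
to a function vanishing on $D'$. The next lemma is standard.

\begin{lem}\label{lem:extract}
Let $Y$ and $Y'$ be extractions, with divisors $D_c$ and $D'_c$. The following
are equivalent.
\begin{enumerate}
\item The birational map $Y\dashrightarrow Y'$ over $X^{\BB}$ is an isomorphism.
\item This map is a morphism.
\item For each cusp $c$, the valuations $\ord_{D_c}$ and $\ord_{D'_c}$ are
proportional on $\OO_c$.
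\end{enumerate}
\end{lem}

\begin{proof}
Clearly (1) implies (2). A morphism as in (2) is surjective, so it maps $D_c$
onto $D'_c$, and $(*)$ gives (3). If (3) holds, the two valuations are
proportional on the function field. Both have value group $\Z$, so they are
equal. Let $\Spec A$ be a neighbourhood of $c$ containing no other cusp. By
relative ampleness, the part of $Y$ over it is
\begin{equation}\label{eq:proj}
\Proj\bigoplus_{k\geq0}\{f\in A:\ord_{D_c}f\geq k\},
\end{equation}
and likewise for $Y'$. This gives (1).
\end{proof}

\subsection{Coordinates at a cusp}
A cusp $c$ comes from a partition $\N_n=I\sqcup J$ into balanced sets, each
with at least two elements. Let $p\in(\PP^1)^n$ have the points indexed by $I$
at $0$ and those indexed by $J$ at $\infty$. Let $\bar p\in Z_c$ be its image in
$P_S$. Near $p$, write the points as $x_i$ for $i\in I$ and $1/y_j$ for
$j\in J$, and put
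\[
V_I=\Big\{x\in\C^I:\sum x_i=0\Big\},\qquad
V_J=\Big\{y\in\C^J:\sum y_j=0\Big\},\qquad V=V_I\times V_J.
\]
The stabilizer $\C^\times\subset\mathrm{PGL}_2$ of $p$ acts on $V$ by
$(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. The stabilizer of $p$ in $\Sigma_S$ is
$H=\Sigma_{I\cap S}\times\Sigma_{J\cap S}$.

Let $r=|I\cap S|$. The invariants of $\Sigma_{I\cap S}$ on $V_I$ form a
polynomial ring on $|I|-1$ homogeneous generators $a_\mu$, of degrees $d_\mu$.
For $r\leq1$ these are linear forms. For $r\geq2$ they are the $x_i$ with
$i\in I\setminus S$, together with the elementary symmetric functions of
degrees $2,\dots,r$ in the remaining $x_i$. (The first symmetric function is
eliminated by $\sum x_i=0$.) Hence
\begin{equation}\label{eq:deg}
\text{the $d_\mu$ are not all equal}\iff |I\cap S|\geq2\ \text{ and }\ |I|\geq3.
\end{equation}
Define generators $b_\nu$ of degrees $e_\nu$ on $V_J$ in the same way. Then
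$V/H$ is an affine space with coordinates $(a,b)$.

\begin{lem}\label{lem:slice}
\begin{enumerate}
\item The natural map from the cone $C=V\git\C^\times$ to $M_w^{\G}$ is \'etale
at the vertex.
\item The map $\SL_2\times V/H\to P_S$ is a submersion at $(1,0)$.
\item If $S\neq\N_n$, the holomorphic germs on $X^{\BB}$ at $c$ are the
$\C^\times$-invariant convergent series in $(a,b)$. If $S=\N_n$, they are those
such series that are also invariant under exchanging $a$ and $b$.
\end{enumerate}
\end{lem}

\begin{proof}
The tangent space to the orbit of $p$ is spanned by $(1,\dots,1;0,\dots,0)$ and
$(0,\dots,0;1,\dots,1)$. So $V$ is a $\C^\times$-stable transversal, and (1) is
Luna's slice theorem \cite{Lun73}.

The functions $a$, $b$, $\sum x_i$, $\sum y_j$ are local coordinates on $P_S$
at $\bar p$. The last two cut out $V/H$ and have independent differentials
along the orbit. This gives (2).

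By (1), the germs in (3) are the germs on $C$ invariant under those elements of
$\Sigma_S$ that preserve $\{I,J\}$. Such an element either lies in $H$ or
exchanges $I$ and $J$. An exchange moves every index, so it exists only if
$S=\N_n$. In that case one of the exchanges, composed with the inversion of
$\PP^1$, acts on $V$ by swapping $x$ and $y$.
\end{proof}

A nonzero holomorphic germ $f$ at $c$ therefore has two orders of vanishing:
\[
\rho(f)=\text{its order as a series in }(x,y),\qquad
\kappa(f)=\text{its order as a series in }(a,b).
\]

\begin{prop}\label{prop:val}
On $\OO_c$ the following hold.
\begin{enumerate}
\item The toroidal valuation $\ord_{T_c}$ is a positive multiple of $\rho$.
\item The Kirwan valuation $\ord_{F_c}$ is a positive multiple of $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The variety $C$ is the affine cone over the Segre embedding of
$E=\PP(V_I)\times\PP(V_J)$. Its blow-up $L$ at the vertex is the total space of
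$\OO(-1,-1)$, with zero section $E$. A polynomial of bidegree $(k,k)$ in
$(x,y)$ vanishes to order $k$ along $E$, so $\rho=2\ord_E$. By $(*)$ it
suffices to show that the rational map $g\colon L\dashrightarrow X^{\T}$ sends
$E$ dominantly to $T_c$. We do this using the form
\[
\theta=\frac{dq}{q}\wedge dz_1\wedge\dots\wedge dz_{n-4},
\]
which is holomorphic and nowhere zero on $\Omega$. By \eqref{eq:stab} we can
choose $m>0$ such that $\theta^m$ is $\Gamma_c$-invariant and all $mw_i$ are
integers.

\emph{Step 1: the pull-back of $\theta^m$ has a pole of order $m$ along $E$.}
Near the vertex, two points can collide only if both are indexed by $I$ or both
by $J$. Let $D_{ij}\subset L$ be the preimage of the corresponding hyperplane
in $\PP(V_I)$ or $\PP(V_J)$. A part with two elements contributes no divisor,
as its projective space is a point. Since $I$ is balanced,
\[
\sum_{\{i,j\}\subset I}(w_i+w_j)=(|I|-1)\sum_{i\in I}w_i=\dim V_I.
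\]
For $|I|\geq3$ this is the degree of $-K_{\PP(V_I)}$, and the same holds for
$J$. So $E$ carries a rational $m$-canonical form $\eta$ with poles of order
$m(w_i+w_j)$ along these hyperplanes and no other zeros or poles. If $t$ is a
local linear fibre coordinate on $L$, then $\omega=(dt/t)^m\eta$ does not
depend on the choice of $t$, and
\[
\operatorname{div}\omega=-mE-m\sum(w_i+w_j)D_{ij}.
\]

Near the vertex, the branches of $\Phi$ with values in $\Omega$ differ by
elements of $\Gamma_c$. Hence $\Phi^*\theta^m$ is single-valued. By
Theorem~\ref{thm:DM}(2) it has no zeros or poles on $M_w$, and it has a pole of
order $m(w_i+w_j)$ at a general point of $D_{ij}$. Thus
$h=\Phi^*\theta^m/\omega$ and $1/h$ are holomorphic near the vertex of $C$,
outside an analytic set of codimension at least two. Here we use
$\dim C=n-3\geq2$. Since $C$ is normal, both functions extend. So $h$ is a
unit, which proves the claim.

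\emph{Step 2: the residue.}
As $L$ is smooth and $X^{\T}$ is projective, $g$ is regular at a general point
of $E$. Take a small polydisc around such a point, with coordinates
$(t,\zeta)$, that misses all $D_{ij}$. We may assume that $g$ maps it into a
chart $W'/G$, with $W'\subset W$ bounded and open and $G$ finite. On the
polydisc, $g^{-1}(T_c)=\{t=0\}$, because $g$ is a map over $X^{\BB}$.

Over $t\neq0$ the branches of $\Phi$ give local lifts of $g$ to $W'$, and any
two differ by an element of $G$. After a substitution $t=s^k$ we therefore have
a single-valued lift $(q,z)$. It is bounded, so it extends holomorphically
across $s=0$. The function $q$ vanishes exactly on $s=0$, so it is $s^l$ times
a unit for some $l\geq1$. The pull-back of $\theta$ is then
\[
l\,\frac{ds}{s}\wedge dz_1\wedge\dots\wedge dz_{n-4}+(\text{a holomorphic form}).
\]
By Step~1 this has a pole along $s=0$. Hence $dz_1\wedge\dots\wedge dz_{n-4}$
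has nonzero restriction to $s=0$, and the image of $\zeta\mapsto z(0,\zeta)$
contains an open subset of $\C^{n-4}$. So $E$ dominates $T_c$.

(2) Pull $f\in\OO_c$ back to an invariant function near $Z_c\subset P_S$. By
$(*)$, $\ord_{F_c}f$ is proportional to the order of this function along the
exceptional divisor over $Z_c$. That order is its multiplicity at a general
point of $Z_c$, which by invariance is its multiplicity at $\bar p$. By
Lemma~\ref{lem:slice}(2) and invariance again, the multiplicity is unchanged on
restriction to $V/H$, where it equals $\kappa(f)$.
\end{proof}

\subsection{Comparison of the valuations}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:extract} and Proposition~\ref{prop:val}, each of (1), (2) and
(3) says that $\rho$ and $\kappa$ are proportional on $\OO_c$ for every cusp
$c$. By \eqref{eq:deg}, condition $(\T')$ says that at every cusp the $d_\mu$
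are all equal and the $e_\nu$ are all equal. We show that these two statements
are equivalent at each cusp.

Suppose that all $d_\mu=d$ and all $e_\nu=e$. A $\C^\times$-invariant monomial
in $(a,b)$ has some bidegree $(k,k)$ in $(x,y)$, and then has degree $k/d+k/e$
in $(a,b)$. Hence $\kappa=\frac12(\frac1d+\frac1e)\rho$.

Conversely, suppose that $\rho$ and $\kappa$ are proportional on $\OO_c$. They
are then proportional on holomorphic germs, since a germ agrees with an element
of $\OO_c$ modulo any power of the maximal ideal. The monomial
$f_{\mu\nu}=a_\mu^{e_\nu}b_\nu^{d_\mu}$ is $\C^\times$-invariant, and
\[
\frac{\kappa(f_{\mu\nu})}{\rho(f_{\mu\nu})}
=\frac{d_\mu+e_\nu}{2d_\mu e_\nu}
=\frac12\Big(\frac1{d_\mu}+\frac1{e_\nu}\Big).
\]
If $S\neq\N_n$, it is a germ at $c$ by Lemma~\ref{lem:slice}(3). If $S=\N_n$,
the product $f_{\mu\nu}f_{\nu\mu}$ is a germ at $c$ with the same ratio. So
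$1/d_\mu+1/e_\nu$ is independent of $\mu$ and $\nu$. Hence the $d_\mu$ are all
equal, and so are the $e_\nu$.
\end{proof}

\begin{ex}[$(\T)$ is not sufficient]\label{ex:counter}
Let $w=\frac16(2,2,2,1,5)$ and $S=\{1,2\}$. This pair occurs in the Eisenstein
table of \cite{HM25b}, and it satisfies $(\T)$ because $|S|=2$. There is one
cusp, given by $I=\{1,2,3\}$ and $J=\{4,5\}$. As coordinates on $V/H$ we may
take
\[
a_1=x_3,\qquad a_2=(x_1-x_2)^2,\qquad b=y_4,
\]
which have $\C^\times$-weights $1$, $2$, $-1$. The surface $X^{\BB}$ is smooth
at the cusp, with coordinates $u=a_1b$ and $v=a_2b^2$. Both valuations are
monomial in $u$ and $v$, and
\[
(\rho(u),\rho(v))=(2,4),\qquad(\kappa(u),\kappa(v))=(2,3).
\]
By \eqref{eq:proj}, $X^{\T}$ is the weighted blow-up with weights $(1,2)$,
whereas $M^{\K}$ is the one with weights $(2,3)$.

Here is a check that avoids Proposition~\ref{prop:val}(1). These weights
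satisfy $\Sigma$INT for a one-point set as well. So $X^{\T}$ is the quotient by
an involution of the toroidal compactification for ordered points, which is a
smooth Hassett surface by \cite[Theorem~1.1]{GKS21}. Thus $X^{\T}$ has only
$A_1$ singularities. The weighted blow-up $M^{\K}$ has a cyclic quotient
singularity of order $3$. The two surfaces are therefore not isomorphic.
\end{ex}

\begin{rem}
The example locates the gap in \cite{HM25b}. In the proof of Proposition~2.2(2)
and in Example~2.3 of that paper, the discriminant in the slice is taken to be
a union of coordinate hyperplanes when $(\T)$ holds. In our example
$4(x_3-x_1)(x_3-x_2)=9a_1^2-a_2$, so the discriminant is
\[
b\,a_2\,(a_2-9a_1^2)=0.
\]
The last two branches are tangent. After the origin is blown up, they meet the
exceptional divisor along one and the same curve, whose general point is
stable. The boundary is thus not a normal crossing divisor, and the extension
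theorem invoked there does not apply.
\end{rem}

\begin{rem}
One could instead perform the Kirwan blow-up on $(\PP^1)^n$ and divide by
$\Sigma_S$ afterwards. This is again an extraction. The proof of
Proposition~\ref{prop:val}(2), with $V$ in place of $V/H$, shows that its
valuations are proportional to $\rho$. By Lemma~\ref{lem:extract} it equals
$X^{\T}$ for \emph{every} pair, which is the theorem of \cite{GKS21} expressed
through Kirwan blow-ups. So $(\T)$ is not the criterion under this convention
either.
\end{rem}

\section{An application to birational geometry}\label{sec:bir}
Let $\Delta^{\BB}$ be the closure in $X^{\BB}$ of the branch divisor of
$\B^{n-3}\to X_{w,S}$, with coefficient $1-1/k$ on a component of ramification
index $k$. On $X^{\T}$ and $M^{\K}$, let $\Delta^{\T}$ and
$\Delta^{\K}=\Delta^{\K}_{w,S}$ be its strict transform plus the reduced
exceptional divisor.

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
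A neat normal subgroup of finite index in $\Gamma_{w,S}$ exhibits
$(X^{\T},\Delta^{\T})$ as a crepant finite quotient of a smooth variety with a
smooth boundary divisor. So this pair is purely log terminal
\cite[Proposition~5.20]{KM98}. If $(\T')$ holds, the claim now follows from
Theorem~\ref{thm:main}.

Suppose that $(\T')$ fails. Then $\ord_{F_c}\neq\ord_{T_c}$ for some cusp $c$,
so $F_c$ is exceptional over $X^{\T}$. The divisor $K_{X^{\T}}+\Delta^{\T}$ is
the pull-back of $K_{X^{\BB}}+\Delta^{\BB}$, by \cite[Proposition~3.4]{Mum77}
applied to the neat cover. Hence, for the pair $(X^{\BB},\Delta^{\BB})$, the
divisor $T_c$ has log discrepancy $0$ and $F_c$ has log discrepancy
$\alpha>0$. Writing $\pi\colon M^{\K}\to X^{\BB}$, we have near $F_c$
\[
K_{M^{\K}}+\Delta^{\K}=\pi^*(K_{X^{\BB}}+\Delta^{\BB})+\alpha F_c.
\]
The centre of $T_c$ on $M^{\K}$ lies in the $\Q$-Cartier divisor $F_c$. So the
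log discrepancy of $T_c$ for $(M^{\K},\Delta^{\K})$ is
$-\alpha\ord_{T_c}(F_c)<0$.
\end{proof}

\section{The criterion on the universe of Deligne--Mostow varieties}
\label{sec:list}
The possible weights are listed in \cite[Tables~2, 3]{GKS21}. In the Gaussian
case $4w$ is a partition of $8$ into at least five parts of size at most $3$.
In the Eisenstein case $6w$ is a partition of $12$ into at least five parts of
size at most $5$. Condition $\Sigma$INT imposes one restriction on $S$: if the
weight $\frac16$ occurs more than once, then $S$ consists of all its
occurrences. Below we describe a set of indices by its rescaled weights. The
lists are obtained by applying the definitions of $(\T)$ and $(\T')$ directly
to these partitions.

The thirteen pairs with $|S|=1$ satisfy $(\T')$. So do exactly eight others:
\begin{itemize}
\item Gaussian: $(221111)$ with $S=22$, and $(22211)$ with $S=22$ or $222$;
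\item Eisenstein: $(33222)$ with $S=33$, $(33321)$ with $S=33$ or $333$,
$(43221)$ with $S=22$, and $(53211)$ with $S=11$.
\end{itemize}
In the first six, two elements of $S$ already form a balanced set. In the last
two, no balanced set contains $S$. The period map therefore identifies the
Kirwan blow-up with the toroidal compactification for exactly $21$ pairs.

Table~\ref{tab:twenty} lists the pairs that satisfy $(\T)$ but not $(\T')$,
each with a balanced set $I$ violating $(\T')$. All remaining pairs fail both
conditions.

\begin{table}[ht]
\centering
\caption{The twenty pairs satisfying $(\T)$ but not $(\T')$.}
\label{tab:twenty}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|c|c|}
\hline
Case & Rescaled weights & $S$ & $I$\\ \hline
Gaussian & $(11111111)$, $(2111111)$, $(311111)$ & $11$ & $1111$\\
 & $(221111)$, $(32111)$, $(22211)$ & $11$ & $211$\\
 & $(32111)$ & $111$ & $211$\\ \hline
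Eisenstein & $(222222)$, $(322221)$, $(42222)$, $(33222)$, $(52221)$ & $22$ & $222$\\
 & $(2222211)$, $(332211)$ & $11$ & $2211$\\
 & $(422211)$, $(44211)$, $(43311)$ & $11$ & $411$\\
 & $(522111)$ & $111$ & $2211$\\
 & $(54111)$ & $111$ & $411$\\
 & $(441111)$ & $1111$ & $411$\\ \hline
\end{tabular}
\end{table}

\end{document}
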